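\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\newcommand\Ga{\Gamma}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\End{\mathrm{End}}
\newcommand\bC{\mathbf{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Graphs of product action type]{A short proof of Lu's theorem on $2$-arc-transitive graphs of product action type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu proved that, for a $2$-arc-transitive graph of non-diagonal product action type, the valency is a prime power $p^k$, and the socle $T^n$ is subject to restrictions on its vertex-stabilizers and on $n$. We give a short proof of this theorem, which needs neither the classification of $2$-transitive groups, nor Weiss's theorem on vertex-stabilizers, nor a computer. The proof also shows that $n$ is divisible by $(p^k-1)/(p^d-1)$ for a proper divisor $d$ of $k$.
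\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Throughout, groups are finite, and graphs are finite and undirected, without loops or multiple edges.

Let $\Ga=(V,E)$ be a connected graph and $G\leqslant\Aut(\Ga)$. We write $\Ga(\alpha)$ for the set of neighbors of a vertex $\alpha$, and $G_\alpha$ for its stabilizer. The graph is $(G,2)$-arc-transitive when $G$ is transitive on $V$ and $G_\alpha$ is $2$-transitive on $\Ga(\alpha)$. In this situation, take an edge $\{\alpha,\beta\}$ and put $G^*=\langle G_\alpha,G_\beta\rangle$. Then $G^*=G$ if $\Ga$ is not bipartite, and otherwise $G^*$ is the subgroup of index $2$ that fixes both parts.

Praeger's reduction theorems \cite{Praeger,Praeger-bi} single out four types of quasiprimitive action for $G^*$, known as HA, TW, AS and PA. We are concerned with the last one. The graph $\Ga$ has PA ({\em product action}) type if
\begin{itemize}
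\item[(a)] $G^*$ has a unique minimal normal subgroup $M$, and $M$ is transitive on each $G^*$-orbit on $V$;
\item[(b)] $M=T_1\times\cdots\times T_n$, where $n\geqslant 2$ and the $T_i$ are isomorphic nonabelian simple groups; and
\item[(c)] for $\alpha\in V$, the image $R_i$ of each projection $\pi_i:M_\alpha\rightarrow T_i$ satisfies $1\ne R_i<T_i$.
\end{itemize}
The type is {\em diagonal} when all the $\pi_i$ are injective, and {\em non-diagonal} when they are not.

Li and Seress \cite{LiSeress} found the first graphs of PA type. Their non-diagonal examples have valency $9$ and come from an equidistant linear code. Lu \cite{Lu} extended this construction to other valencies, and Giudici and Swartz \cite{GS} gave related constructions of locally $2$-arc-transitive graphs. The main structural result is the following theorem, in which a primitive prime divisor of $p^k-1$ means a prime divisor that divides no $p^j-1$ with $0<j<k$.

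\begin{theorem}[{Lu \cite[Theorem 1.1]{Lu}}]\label{th-1}
Suppose that the connected $(G,2)$-arc-transitive graph $\Ga$ has {\rm PA} type, and let $\alpha\in V$. Then either the type is diagonal, or there are a prime $p$, an integer $k$ and a divisor $d<k$ of $k$ such that
\[
|\Ga(\alpha)|=p^k,\qquad p^k\nmid |R_1|,\qquad M_\alpha\cong(\ZZ_p^k\times\ZZ_{m_1}){.}\ZZ_m
\]
with $m_1\mid m$ and $m\mid (p^d-1)$. In the latter case, at least one of the following is true.
\begin{itemize}
\item[(i)] Either $p^k-1$ has primitive prime divisors and all of them divide $n$, or $(p,k)=(2,6)$ and $n$ is a multiple of $3$ or $7$.
\item[(ii)] $(p,k)=(2,6)$, and $M$ is regular on the edges or on the arcs of $\Ga$.
\item[(iii)] $p$ is a Mersenne prime and $k=2$.
\end{itemize}
\end{theorem}

The proof in \cite{Lu}, the only one we know of, takes the structure of $M_\alpha$ from Lu and Song \cite[Lemmas 2.3 and 4.1]{LuSong}. That work relies on the list of $2$-transitive groups, and so on the classification of finite simple groups, and also on a theorem of Weiss \cite[Theorem 4.7]{Weiss}. The condition on $n$ is then obtained by adjoining to $M$ an element of suitable prime order and proving that the resulting group is primitive on some neighborhood. Bipartite graphs need a lemma of their own, and valency $2^6$ is handled with GAP.

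In this paper we work directly with the kernels of the $\pi_i$, and prove a more precise statement.

\begin{theorem}\label{th-2}
Suppose that the connected $(G,2)$-arc-transitive graph $\Ga$ has non-diagonal {\rm PA} type, and let $\alpha\in V$. Then $|\Ga(\alpha)|=p^k$ and $|\ker(\pi_1)|=p^u$, where $p$ is a prime and $0<u<k$. Moreover, with $d=\gcd(u,k)$,
\begin{itemize}
\item[(1)] $n$ is divisible by $(p^k-1)/(p^d-1)$; and
\item[(2)] $M_\alpha\cong(\ZZ_p^k\times\ZZ_{m_1}){.}\ZZ_m$ and $|R_1|=p^{k-u}m_1m$, where $m_1\mid m$ and $m\mid(p^d-1)$.
\end{itemize}
\end{theorem}

Theorem \ref{th-1} follows in a few lines, and its alternative (ii) turns out to be covered by (i). Since $d\leqslant k/2$, part (1) also gives $n\geqslant p^{k-d}+1\geqslant p^{k/2}+1$. Thus the valency is at most $(n-1)^2$ in the non-diagonal case. The graphs of valency $q^2$ with $n=q+1$ in \cite[Section 6]{Lu} attain this bound.

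The idea is that the $n$ kernels act faithfully on $\Ga(\alpha)$ as groups of translations of an affine space, and cover the nonzero translations equally often. Counting gives (1). Faithfulness forces them to centralize the kernel of $M_\alpha$ on $\Ga(\alpha)$, and this replaces Weiss's theorem in the proof of (2). The only results quoted in proving Theorem \ref{th-2} are the classical theorems of Burnside and Wedderburn stated in Section \ref{sect=2tg}.

Several ingredients have earlier sources. The subgroups $\ker(\pi_i)$, and the intransitivity of a product of $n-1$ factors of $M$, are used in \cite[Section 4]{Lu}. Lu and Song \cite[proof of Theorem 4.2]{LuSong} study the groups induced on $\Ga(\alpha)$ by the conjugate subgroups $(T_i)_\alpha$, much as we do for the kernels. Lemma \ref{affine} is a classification-free counterpart of \cite[Lemma 2.3]{LuSong}, and excludes the case $\ZZ_3^4{:}\mathrm{Q}_8$ left there; see also \cite{Lu-edge} for normal subgroups of affine $2$-transitive groups. Its proof adapts Andr\'e's argument \cite{Andre} that the kernel of a spread is a division ring. The count in Section \ref{proof} is the one familiar from equidistant codes, compare \cite{Bonisoli}.

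\section{On local actions}\label{sect=local}

For $X\leqslant\Aut(\Ga)$ and a vertex $\gamma$, let $X_\gamma^{\Ga(\gamma)}$ and $X_\gamma^{[1]}$ be the image and the kernel of the action of $X_\gamma$ on $\Ga(\gamma)$. We need three standard consequences of connectedness.

\begin{lemma}\label{local}
Let $\Ga=(V,E)$ be a connected graph, $\{\alpha,\beta\}\in E$ and $X\leqslant\Aut(\Ga)$.
\begin{itemize}
\item[(1)] If $X_\gamma^{\Ga(\gamma)}$ is transitive for all $\gamma\in V$, then the ends of any walk of even length lie in the same $X$-orbit.
\item[(2)] If $X_\gamma^{\Ga(\gamma)}$ is semiregular for all $\gamma\in V$, then $X_\alpha^{[1]}=1$.
\item[(3)] If the centralizer of $X_\gamma^{[1]}$ in $X_\gamma$ is transitive on $\Ga(\gamma)$ for all $\gamma\in V$, then $X_\alpha^{[1]}\cap X_\beta^{[1]}=1$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1), any two vertices with a common neighbor lie in the same $X$-orbit, and we use induction on the length.

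In (2), an element $g\in X_\alpha^{[1]}$ fixes $\beta$ and the point $\alpha$ of $\Ga(\beta)$, so $g\in X_\beta^{[1]}$. Repeating this along walks from $\alpha$ shows that $g$ fixes every vertex.

In (3), let $g\in X_\alpha^{[1]}\cap X_\beta^{[1]}$ and $\gamma\in\Ga(\beta)$. Choose $h\in X_\beta$ commuting with $g$ such that $\alpha^h=\gamma$. Then $g=g^h\in X_\beta^{[1]}\cap X_\gamma^{[1]}$. Repeating this along walks from $\beta$ again gives $g=1$.
\end{proof}

\section{An elementary result on $2$-transitive groups}\label{sect=2tg}

Burnside's theorem says that a $2$-transitive group $H$ has a unique minimal normal subgroup $P$, and that $P$ is either nonabelian simple, or elementary abelian and regular; see \cite[Theorem 4.1B]{Dixon}. In both cases $P$ is transitive and contains its centralizer $\bC_H(P)$. Indeed, in the first case $\bC_H(P)$ is a normal subgroup not containing $P$, so is trivial, and in the second case $P$ is self-centralizing because it is abelian and transitive. Wedderburn's theorem \cite{Wedderburn} says that a finite division ring is a field.

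\begin{lemma}\label{affine}
Let $H$ be a $2$-transitive group with minimal normal subgroup $P$. Suppose that $1\ne U\unlhd L\unlhd H$ and that $U$ is intransitive. Then $P$ is elementary abelian and regular, $U<P\leqslant L$, and $L/P$ is cyclic of order dividing both $|P|-1$ and $|U|-1$.
\end{lemma}

\begin{proof}
As $L\ne1$, we have $P\leqslant L$. Put $W=P\cap U$, so that $[P,U]\leqslant W\unlhd L$. If $W=1$ then $U\leqslant\bC_H(P)\leqslant P$, giving $U=W=1$. So $W\ne1$, and $W\ne P$ because $U$ is intransitive. Hence $P$ is not simple, and is therefore elementary abelian and regular.

Fix a point $\omega$, so that $H=P{:}H_\omega$ and $L=P{:}L_\omega$. Write $P$ additively. Acting by conjugation, $H_\omega$ is a group of automorphisms of $P$ which is transitive on $P\setminus\{0\}$. Let $F$ be the subring of $\End(P)$ generated by $L_\omega$. Since $H_\omega$ normalizes $F$, it permutes transitively the $F$-submodules $vF$ with $0\ne v\in P$. So these submodules all have the same order. They are proper, as $vF\leqslant W$ for $v\in W$. Also $xF=vF$ whenever $0\ne x\in vF$, so two distinct ones meet in $0$.

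Suppose that $va=0$, where $a\in F$ and $0\ne v\in P$. Take any $w\in P\setminus vF$. Then $wF\ne(v+w)F$, for otherwise $v\in wF$ and so $w\in wF=vF$. Thus
\[
wa=(v+w)a\in wF\cap(v+w)F=0.
\]
The elements outside the proper subgroup $vF$ generate $P$, so $a=0$. Hence every nonzero element of $F$ is an automorphism of the finite group $P$, and its inverse is one of its powers. By Wedderburn's theorem, $F$ is a field. So $L/P\cong L_\omega$ is cyclic of order dividing $|F|-1$. This number divides $|P|-1$ and $|W|-1$, since $P$ and $W$ are vector spaces over $F$.

Finally, each $g\in U$ acts on $P$ as some $a\in L_\omega$, and $P(a-1)=[P,g]\leqslant W<P$. As $F$ is a field, $a=1$. Thus $U\leqslant\bC_H(P)=P$, that is, $U=W$.
\end{proof}

\section{The proofs of Theorems \ref{th-1} and \ref{th-2}}\label{proof}

Let $\Ga$ be a connected $(G,2)$-arc-transitive graph of non-diagonal PA type, and let $\{\alpha,\beta\}\in E$. For $1\leqslant i\leqslant n$, put
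\[
N_i=\prod_{j\ne i}T_j,\qquad K_i=(N_i)_\alpha=\ker(\pi_i).
\]
Let $H$, $L$ and $U_i$ be the groups induced on $\Ga(\alpha)$ by $G_\alpha$, $M_\alpha$ and $K_i$, respectively. Since $M$ is characteristic in $G^*$, it is normal in $G$. So $U_i\unlhd L\unlhd H$, and $H$ is $2$-transitive.

By (a), the group $G^*=MG_\alpha$ permutes $T_1,\ldots,T_n$ transitively by conjugation, and hence so does $G_\alpha$. As $G$ is transitive on $V$, it follows that
\begin{itemize}
\item[($*$)] $G$ is transitive on the pairs $(N_i,\gamma)$ with $1\leqslant i\leqslant n$ and $\gamma\in V$.
\end{itemize}
In particular, the $K_i$ are conjugate in $G_\alpha$ and so are all nontrivial, and every $(N_i)_\gamma^{\Ga(\gamma)}$ is permutation isomorphic to $U_1$.

\begin{lemma}\label{kernels}
Each $U_i$ is intransitive, and $K_i\cap M_\alpha^{[1]}=1$.
\end{lemma}

\begin{proof}
Every vertex in $\alpha^M$ is joined to $\alpha$ by a walk of even length, because either $\Ga$ is not bipartite or $M$ fixes both parts. If $U_i$ were transitive, then ($*$) and Lemma \ref{local}\,(1) would give $\alpha^M=\alpha^{N_i}$. Then $M=N_iM_\alpha$ and $R_i=T_i$, contrary to (c).

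So $U_i$ is intransitive. By Lemma \ref{affine}, it is trivial or lies in a regular group, and either way it is semiregular. Now ($*$) and Lemma \ref{local}\,(2) give $K_i\cap M_\alpha^{[1]}=(N_i)_\alpha^{[1]}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-2}]
By Lemma \ref{kernels}, $U_i\cong K_i\ne1$, and Lemma \ref{affine} applies to each $U_i$. Thus the minimal normal subgroup $P$ of $H$ is regular and isomorphic to $\ZZ_p^k$ for a prime $p$, and $U_1,\ldots,U_n$ are subgroups of $P$ of the same order $p^u$, where $0<u<k$. Moreover, $L/P\cong\ZZ_m$, where $m$ divides
\[
\gcd(p^k-1,\,p^u-1)=p^d-1.
\]

(1) Under conjugation, $G_\alpha$ is transitive on the nonidentity elements of $P$, and permutes the $U_i$ as it permutes the $T_i$. So the number $\lambda$ of indices $i$ with $x\in U_i$ is the same for all $1\ne x\in P$. Counting the pairs $(x,i)$ with $1\ne x\in U_i$, we get
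\[
n(p^u-1)=\lambda(p^k-1).
\]
Dividing by $p^d-1$ gives (1). Note also that $\lambda>0$, so the $U_i$ cover $P$.

(2) Put $C=M_\alpha^{[1]}$ and $K=K_1\cdots K_n$. Each $K_i$ is a normal $p$-subgroup of $M_\alpha$, and $[K_i,C]\leqslant K_i\cap C=1$. So $K$ is a $p$-group which centralizes $C$ and induces the transitive group $P$ on $\Ga(\alpha)$. As $M\unlhd G$ and $G$ is transitive on $V$, Lemma \ref{local}\,(3) applies to $M$, and gives $C\cap M_\beta^{[1]}=1$.

Hence $C$ embeds in the stabilizer of $\alpha$ in $M_\beta^{\Ga(\beta)}$. The group $M_\beta^{\Ga(\beta)}$ is permutation isomorphic to $L$, whose point-stabilizers are isomorphic to $L/P\cong\ZZ_m$. Therefore $C\cong\ZZ_{m_1}$ with $m_1\mid m$. Since $p\nmid m$, we have $K\cap C=1$, and so $K\cong P$. The preimage of $P$ in $M_\alpha$ is thus $K\times C\cong\ZZ_p^k\times\ZZ_{m_1}$, and the quotient of $M_\alpha$ by it is $L/P\cong\ZZ_m$. Finally, $|R_1|=|M_\alpha:K_1|=p^{k-u}m_1m$.
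\end{proof}

\begin{proof}[Proof of Theorem \ref{th-1}]
Assume that the type is non-diagonal, and apply Theorem \ref{th-2}. Then $d$ is a divisor of $k$ with $d<k$, and $p^k\nmid|R_1|$ because $u>0$ and $p\nmid m_1m$. It remains to obtain one of (i)--(iii).

A primitive prime divisor of $p^k-1$ does not divide $p^d-1$, so it divides $(p^k-1)/(p^d-1)$, and hence $n$. If $(p,k)=(2,6)$, then this quotient is $63$, $21$ or $9$, and so $3\mid n$. Thus (i) holds unless $(p,k)\ne(2,6)$ and $p^k-1$ has no primitive prime divisor. By Zsigmondy's theorem \cite{Zsigmondy}, for $k\geqslant2$ this happens only when $k=2$ and $p+1$ is a power of $2$, which is (iii).
\end{proof}

\end{document}
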